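# The Rescaled Pólya urn: when, and how fast, the chi-squared approximation holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aletti and Crimaldi proved that Pearson's statistic for the Rescaled Pólya urn converges to a multiple of a chi-squared variable. We consider all urns whose predictive mean is a convex combination, with deterministic weights, of the past draws and two fixed distributions. We obtain (i) a necessary and sufficient condition for the chi-squared limit, involving only means and correlations, (ii) a non-asymptotic bound in the Kolmogorov distance, and (iii) the exact order of the error for the Rescaled Pólya urn with at least six colors. This order is $1/N$ for fixed parameters. For the balanced initial composition we determine it uniformly in the parameters.

*Keywords:* Berry–Esseen bound; chi-squared test; lattice points; Pólya urn; random forest; reinforcement.

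## 1 Introduction: framework and motivation

Let $\xi_1,\dots,\xi_N$ be observations with $k\ge2$ possible colors, coded by the canonical basis of $\mathbb R^k$, and let $O=\sum_n\xi_n$. Pearson's statistic for a probability vector $p$, always assumed to have positive entries, is
$$\chi^2=\sum_{i=1}^k\frac{(O_i-Np_i)^2}{Np_i}.$$
Let $F$ be the distribution function of $\chi^2(k-1)$, and set $\Delta(T)=\sup_x|P(T\le x)-F(x)|$. For independent observations with law $p$, $\Delta(\chi^2)$ is $O(N^{-(k-1)/k})$ [6], and it is $O(1/N)$ when $k\ge6$ [9, 10]. See [8] for smooth test functions. For positively correlated observations, $\chi^2$ has to be divided by an inflation factor [17].

Aletti and Crimaldi [2] derived such a correction from a reinforcement model, the Rescaled Pólya (RP) urn. After $n$ draws its composition is $b_0+B_n$, where $b_0,B_0$ have non-negative entries and
$$B_n=\beta B_{n-1}+\alpha\xi_n,\qquad \alpha>0 .$$
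Write $|x|=\sum_i|x_i|$ and $p=b_0/|b_0|$. Their main theorem states that, for $\beta\in[0,1)$, $\chi^2/\lambda$ converges in distribution to $\chi^2(k-1)$, where
$$\gamma=\beta+\frac{(1-\beta)\alpha}{(1-\beta)|b_0|+\alpha},\qquad 
\lambda=\frac{(1-\beta)^2}{(\gamma-\beta)^2+1-\gamma^2}\cdot\frac{1+\gamma}{1-\gamma}.\tag{1.1}$$
They later introduced the Generalized Rescaled Pólya (GRP) urn, with sequences $\alpha_n>0$ and $\beta_n\ge0$, and proved chi-squared limits for two families of such sequences [3]. These theorems give no rate for $\chi^2$, and they do not characterize the parameters for which the limit holds. We address both questions.

### Linear reinforcement

A *scheme* of length $N$ is a sequence of draws with predictive means
$$\psi_{n-1}=E[\xi_n\mid\xi_1,\dots,\xi_{n-1}]=a_{n0}\,p+a_{n*}\,q+\sum_{1\le m<n}a_{nm}\xi_m .\tag{1.2}$$
Here $q\ne p$ is a probability vector. For each $n$ the weights are deterministic, non-negative and sum to one. The scheme is *centered* if $a_{n*}\equiv0$. Every RP or GRP urn is a scheme: it is centered if $B_0$ is a multiple of $p$, and otherwise $q=B_0/|B_0|$.

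Define a symmetric matrix by $g_{nn}=1$ and $g_{nm}=\sum_{1\le l<n}a_{nl}g_{lm}$ for $m<n$, and set
$$R_n=\sum_{m=1}^Ng_{nm},\qquad V=\sum_{n=1}^NR_n,\qquad \lambda_N=\frac VN,\qquad \rho_N=\frac{\max_nR_n}{\sqrt V}.$$
In a centered scheme, for each color $i$,
$$\mathrm{Var}(O_i)=\lambda_N\,Np_i(1-p_i),\qquad \rho_N=\max_n\mathrm{Corr}(\xi_{n\,i},O_i).$$
We may think of draw $n$ as a fresh draw from $p$, a fresh draw from $q$, or a copy of an earlier draw. Let $D$ be the number of draws whose color goes back to a fresh draw from $q$. Then $E[O]-Np=E[D](q-p)$, and $D=0$ in a centered scheme.

### Goodness of fit result

Set $s_2=1/2$ and $s_k=1$ for $k\ge6$. Let $s_3,s_4,s_5$ be any fixed positive numbers smaller than $2/3$, $3/4$, $1$ respectively. Constants may depend on this choice.

**Theorem 1.1.** *Consider an RP urn with $\beta\in[0,1)$.*

*(a) For any $B_0$ there are $c,C>0$, depending on the parameters of the urn, such that for all $N$*
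$$c\,N^{-1}\le\Delta(\chi^2/\lambda)\le C\,N^{-s_k}.$$
*For $k=2$ the lower bound improves to $cN^{-1/2}$.*

*(b) Let $B_0=\frac{\alpha}{1-\beta}\,p$, and set $\epsilon=1-\gamma$, $\delta=\gamma-\beta$. Then, up to absolute constants,*
$$\frac{\lambda_N}N\asymp\frac1N+\frac1{1+N\epsilon}\min\Big\{1,\frac{N\delta^2}{1+N\epsilon}\Big\}.\tag{1.3}$$
*For $k\ge3$ there are $c,C>0$, depending only on $p$, such that for all $\alpha,\beta,|b_0|$ and $N$*
$$c\,\frac{\lambda_N}N\le\Delta(\chi^2/\lambda_N)\le C\Big(\frac{\lambda_N}N\Big)^{s_k}.$$
*The upper bound also holds for $k=2$.*

So for $k\ge6$ the error in (b) has exactly the order of the mean square error of the empirical frequencies. Theorem 1.1 follows from two results valid for all schemes.

**Theorem 1.2.** *Fix $p$ and $q$, and consider any sequence of schemes with lengths $N\to\infty$. There exist numbers $\ell_N>0$ such that $\chi^2/\ell_N\to\chi^2(k-1)$ in distribution if and only if*
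$$\rho_N\to0\qquad\text{and}\qquad\frac{E[O]-Np}{\sqrt{N\lambda_N}}\to0 .$$
*In that case $\ell_N/\lambda_N\to1$.*

**Theorem 1.3.** *Let $\kappa_N=\rho_N^2+E[D^2]/V$. For every scheme,*
$$\Delta(\chi^2/\lambda_N)\le C(p)\,\kappa_N^{s_k}.$$
*If $k\ge3$ and $\kappa_N\le C_0\lambda_N/N$, then also $\Delta(\chi^2/\lambda_N)\ge c(p,q,C_0)\,\lambda_N/N$. For centered schemes $c$ does not depend on $q$.*

For a GRP urn, write $B_n=\beta_nB_{n-1}+\alpha_n\xi_n$ and set
$$r_n^*=|b_0|+|B_n|,\qquad \epsilon_n=(1-\beta_n)|b_0|/r_n^*,\qquad \delta_n=\alpha_n/r_n^* .$$

**Corollary 1.4.** *Suppose $\epsilon_n\asymp n^{-a}$ and $\delta_n\asymp n^{-b}$, with $0<a<1$ and $b>0$. Let $\eta=\min\{a,2(a-b)^+\}$. Then $\lambda_N\asymp N^\eta$ and $\chi^2/\lambda_N\to\chi^2(k-1)$ in distribution. For $k\ge6$, $\Delta(\chi^2/\lambda_N)\asymp N^{\eta-1}$.*

For $a<1$, the limit theorem of [3] covers the exponents $b=a$ and $a/2<b<a$.

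For $k=3,4,5$ our upper and lower bounds do not match. Already for independent draws, the exact order in these dimensions is tied to classical lattice point problems (see [10]).

The representation of reinforced sequences by colored forests is known [11, 14]. It was used in [12] for Berry–Esseen bounds for step-reinforced walks. The closest work in method is that of Igelbrink and Wakolbinger [13], who give sufficient conditions for asymptotic normality in terms of coalescence probabilities of three and four individuals. The main new steps here are a bound for such probabilities in terms of pair correlations (Proposition 3.2) and the tail estimate behind the converse (Proposition 3.3). The Appendix adapts the method of Götze and Zaitsev [10] to unequal and random weights. For recent related bounds for independent summands, see [15].

### Statistical application

In the setting of Theorem 1.1(b), let the parameters vary with $N$. Then the chi-squared approximation is valid if and only if $\min\{1/(N\epsilon),N\delta^2\}\to0$.

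The factor $\lambda_N$ need not be known if we have $L\ge2$ independent samples from the same scheme. It cancels in the ratio of $\chi^2_{(1)}$ to the average of $\chi^2_{(2)},\dots,\chi^2_{(L)}$. This ratio is monotone in each statistic, so we can replace the statistics one at a time by chi-squared variables. Its law is therefore within Kolmogorov distance $CL\kappa_N^{s_k}$ of Fisher's law with $k-1$ and $(L-1)(k-1)$ degrees of freedom.

### Structure of the paper

Section 2 constructs the forest of a scheme. Section 3 studies its clusters and computes the correlations of the rescaled urns. Section 4 proves the results above. The Appendix contains the estimates for weighted sums of independent vectors. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $p$, and $\|\cdot\|$ is the Euclidean norm.

## 2 The model as a colored forest

Each vertex $n\in\{1,\dots,N\}$ independently chooses a label $m\in\{0,*,1,\dots,n-1\}$ with probability $a_{nm}$. If $m\in\{1,\dots,n-1\}$, we draw an edge $n\to m$ and set $\xi_n=\xi_m$. Otherwise $n$ is a root, and it receives an independent color with law $p$ (label $0$) or $q$ (label $*$). This realizes (1.2).

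The connected components $K$ are called *clusters*, and we set $S_r=\sum_K|K|^r$. Conditioning on the choice of $n$ shows that $g_{nm}$ is the probability that $n$ and $m$ lie in the same cluster. Hence $R_n$ is the mean size of the cluster of $n$, and $V=E[S_2]$. By Jensen's inequality, $\lambda_N/N\le\rho_N^2\le1$.

The *weight* of a directed path, possibly without edges, is the product of the $a_{nm}$ over its edges. We repeatedly use an elementary case of the van den Berg–Kesten inequality [4]:

**(P)** *Given pairwise edge-disjoint paths, the probability that all are present is at most the product of their weights.*

Indeed, either two of the edges leave the same vertex, and the probability is zero, or all edges are independent.

The *line* $\omega_j$ is the path from $j$ to its root. It is a Markov chain, and we also regard it as a set of vertices. Property (P) remains true if one path is required to be the whole line $\omega_j$, with its probability as weight, and the edges of the other paths start outside it.

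A *bridge* between $j$ and $l$ with *apex* $u$ is a pair of paths from $j$ and $l$ to $u$ that have no other common vertex. Two vertices lie in the same cluster if and only if a bridge between them is present, and this bridge is unique. So $g_{jl}$ is the total weight of such bridges. It is also the probability that two *independent* lines from $j$ and $l$ meet. Let $m_u$ be the total weight of the bridges with apex $u$, summed over ordered pairs $(j,l)$. Then $\sum_um_u=V$.

For a set $A$ of vertices, put
$$H(A)=\sum_lP(\omega_l\cap A\ne\emptyset).$$
The function $H$ is monotone and subadditive, and $E[H(\omega_j)]=R_j$.

## 3 Properties of the model

### 3.1 Fourth moments

The first lemma is a form of the energy inequality for increasing processes [7].

**Lemma 3.1.** *Let $A$ be a set of vertices and $R_A=\max_{x\notin A}R_x$. For integers $r\ge1$,*
$$\sum_jE[H(\omega_j\setminus A)^r]\le r!\,R_A^{r-1}V .$$

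*Proof.* Let $x_0=j,x_1,\dots$ be the vertices of $\omega_j$. Put $H_t=H(\{x_0,\dots,x_t\}\setminus A)$ and $H_{-1}=0$, and let $H_\infty$ be the final value. This adapted increasing process jumps only when $x_t\notin A$. At such a time, subadditivity and the Markov property give
$$E[H_\infty-H_{t-1}\mid x_0,\dots,x_t]\le R_{x_t}\le R_A .$$
For $r\ge2$,
$$H_\infty^r=r\int_0^{H_\infty}(H_\infty-s)\,d(s^{r-1})\le r\sum_t(H_\infty-H_{t-1})(H_t^{r-1}-H_{t-1}^{r-1}).$$
Hence $E[H_\infty^r]\le rR_AE[H_\infty^{r-1}]$. Iterate, use $E[H_\infty]\le R_j$, and sum over $j$. ∎

**Proposition 3.2.** *For every scheme, $\mathrm{Var}(S_2)\le E[S_4]\le72\,\rho_N^2V^2$.*

*Proof.* The first inequality is the covariance bound of [13, Section 2]. To see it, note that bridges in different clusters are disjoint, so (P) gives $E[S_2^2-S_4]\le V^2$.

For the second, we start with a tree-graph decomposition in the spirit of [1]. Take four vertices in one cluster. Among the six pairs, let $(j_1,j_2)$ have the largest apex $u$. The lines of $j_3$ and $j_4$ can meet the bridge of $(j_1,j_2)$ only at $u$. Follow the lines of $j_2,j_3,j_4$ until they reach $\omega_{j_1}$. There are two cases.

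* These three paths are edge-disjoint.
* The paths of $j_3$ and $j_4$ share an edge. Then their apex $u'$ lies outside $\omega_{j_1}$, and the bridges of $(j_1,j_2)$, $(j_3,j_4)$ and $(u,u')$ are edge-disjoint.

By (P),
$$E[S_4]\le6\Big(\sum_jE[H(\omega_j)^3]+\Gamma\Big),\qquad\Gamma=\sum_{u,u'}m_um_{u'}g_{uu'} .$$
By Lemma 3.1 with $A=\emptyset$, it remains to prove $\Gamma\le\sum_jE[H(\omega_j)^3]$.

Let $\nu_x=\sum_lP(x\in\omega_l)$. For a fixed line $\omega$ containing $x$, let $e(x,\omega)$ be the probability that an independent line from $x$ meets $\omega$ only at $x$. It depends only on $\omega\cap[1,x]$. Set $e_x=E[e(x,\omega_x)]$. Decomposing according to the smallest common vertex of two independent lines gives
$$H(\omega)=\sum_{x\in\omega}\nu_x\,e(x,\omega),\qquad g_{uu'}=\sum_xP(x\in\omega_u)P(x\in\omega_{u'})\,e_x .$$
Thus $\Gamma=\sum_xe_xf_x^2$, where $f_x=\sum_um_uP(x\in\omega_u)$. Decomposing according to the largest common vertex gives
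$$f_x=\sum_jE\big[H(\omega_j\cap[x,N]);\,x\in\omega_j\big].$$
By the Cauchy–Schwarz inequality, and then the Markov property at $x$,
$$\Gamma\le\sum_xe_x\nu_x\sum_jE\big[H(\omega_j\cap[x,N])^2;\,x\in\omega_j\big]
=\sum_jE\Big[\sum_{x\in\omega_j}H(\omega_j\cap[x,N])^2\,\nu_x\,e(x,\omega_j)\Big].$$
The last expression is at most $\sum_jE[H(\omega_j)^3]$. ∎

### 3.2 Large clusters

The next result shows that large clusters have lighter tails than any Gaussian variable.

**Proposition 3.3.** *For a sequence of forests, let $w_1\ge w_2\ge\cdots$ be the cluster sizes divided by $\sqrt V$, and let $Q=S_2/V$. Suppose that $(Q,w_1,w_2,\dots)$ converges in distribution in the product topology, and use the same letters for the limit. Then $\sigma^2=Q-\sum_jw_j^2$ is almost surely constant, and*
$$\log E\prod_j\cosh(\theta w_j)=o(\theta^2)\qquad(\theta\to\infty).$$

*Proof.* Fix a set $A$ of vertices and let $V_A=\sum_{u\notin A}m_u$. We first prove a variant of the Gaussian pairing inequality [16]:
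$$E\prod_K\cosh(\theta|K|)\le\exp\big(\theta^2V_A/2+\theta H(A)\big),\qquad\theta\ge0.\tag{3.1}$$
The coefficient of $\theta^n/n!$ on the left is the expected number of $n$-tuples of vertices having an even number of entries in every cluster.

Given such a tuple, put a token on each entry and visit the vertices in decreasing order. At each vertex, remove tokens in pairs and send the remaining one, if any, to the parent. This pairs all tokens by edge-disjoint bridges. If a bridge has its apex in $A$, keep only the two paths from its tokens to their first vertices in $A$. By (P), the coefficient is at most
$$\sum_r\binom n{2r}(2r-1)!!\,V_A^r\,H(A)^{n-2r},$$
which proves (3.1).

Now take $A=\{x:R_x>\eta^4\sqrt V\}$, with $\eta>0$. The Markov property at the first visit to $A$ gives $V=\sum_jE[H(\omega_j)]\ge\eta^4\sqrt V\,H(A)$. Hence $H(A)\le\eta^{-4}\sqrt V$.

Next, count the triples $(j,l,j')$ in one cluster for which the apex of $(j,l)$ is outside $A$. Follow the line of $j'$ until it meets $\omega_j\cup\omega_l$. At the cost of a factor 2, we may assume that the meeting vertex is on $\omega_j$. By (P), Cauchy–Schwarz, Lemma 3.1 and $\rho_N\le1$, the expected number of triples is at most
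$$2\sum_jE[H(\omega_j)H(\omega_j\setminus A)]\le4\eta^2V^{3/2}.$$
So the pairs $(j,l)$ lying in clusters larger than $\eta\sqrt V$ contribute at most $4\eta V$ to $V_A$. It follows that
$$V_A/V\le E\sum_{w_j\le\eta}w_j^2+4\eta .$$

By Proposition 3.2, $Q$ is bounded in $L^2$. Also $w_j^2\le Q/j$. Passing to the limit in (3.1), with Fatou's lemma, we obtain
$$E\Big[e^{\theta^2\sigma^2/2}\prod_j\cosh(\theta w_j)\Big]\le\exp\Big(\frac{\theta^2}2\Big(E[\sigma^2]+E\sum_{w_j\le\eta}w_j^2+4\eta\Big)+\frac\theta{\eta^4}\Big).$$
Since $\eta$ is arbitrary, the left side is at most $\exp(\theta^2E[\sigma^2]/2+o(\theta^2))$. This forces $\sigma^2\le E[\sigma^2]$ almost surely, so $\sigma^2$ is constant. The second assertion follows. ∎

### 3.3 The rescaled urns

**Lemma 3.4.**

*(a) For a fixed RP urn with $\beta<1$, we have $\lambda_N=\lambda+O(1/N)$, and $\max_nR_n$ and $E[D^2]$ are bounded.*

*(b) Under the assumptions of Theorem 1.1(b), (1.3) holds and $\max_nR_n\asymp\lambda_N$, with absolute constants.*

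*(c) Under the assumptions of Corollary 1.4, $\max_nR_n\asymp\lambda_N\asymp N^\eta$ and $E[D^2]$ is bounded.*

*Proof.* As in [2, 3], the predictive means satisfy
$$\psi_n-p=(1-\epsilon_n)(\psi_{n-1}-p)+\delta_n(\xi_n-\psi_{n-1}).$$
Taking expectations shows that draw $n$ is counted in $D$ with probability at most $\prod_{l<n}(1-\epsilon_l)$. Therefore $E[D^2]\le\sum_n2n\prod_{l<n}(1-\epsilon_l)$, which is bounded in (a) and (c).

To compute $g_{nm}$ we may assume that the urn is centered. By induction, $\mathrm{Cov}(\psi_n)=h_n(\mathrm{diag}(p)-pp^\top)$, where
$$h_0=0,\qquad h_n=(1-\epsilon_n)^2h_{n-1}+\delta_n^2(1-h_{n-1}).$$
For $m>n$ we then get
$$g_{nm}=g_n\prod_{n<l<m}(1-\epsilon_l),\qquad g_n=\delta_n+(1-\epsilon_n-\delta_n)h_{n-1}.$$

(a) The sequences $\epsilon_n$, $\delta_n$, $h_n$ converge geometrically to $\epsilon=1-\gamma$, $\delta=\gamma-\beta$ and $h=\delta^2/(1-\gamma^2+\delta^2)$. So the $R_n$ are bounded, and $V=N(1+2(\delta+\beta h)/\epsilon)+O(1)$. Substituting $h$ gives $1+2(\delta+\beta h)/\epsilon=\lambda$.

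(b) Here $\epsilon_n=\epsilon$ and $\delta_n=\delta$, so $h_n=\delta^2\sum_{i<n}(\gamma^2-\delta^2)^i$. We may assume $N\ge12$. The sequences $g_n=\delta+\beta h_{n-1}$ and $L_n=\sum_{i<n}\gamma^i$ are non-decreasing and concave, and
$$R_n\le1+2g_NL_N,\qquad V=N+2\sum_{n<N}g_nL_{N-n}.$$
Keeping only the terms with $N/3+1\le n\le2N/3$ gives $\max_nR_n\asymp\lambda_N\asymp1+g_NL_N$.

Put $t=N/(1+N\epsilon)$. Then $L_N\asymp t$ and $h_{N-1}\asymp\min\{1,\delta^2t\}$. If $\beta\ge1/2$ or $\delta\ge1/4$, then $g_N\asymp\delta+h_{N-1}$. Otherwise $\epsilon\ge1/4$ and $t\le4$. In all cases
$$\lambda_N\asymp1+\delta t+\min\{t,\delta^2t^2\}\asymp1+\min\{t,\delta^2t^2\},$$
which is (1.3).

(c) Suppose that a non-negative sequence satisfies $x_n=(1-y_n)x_{n-1}+z_n$, with $0\le y_n\le1$, $y_n\asymp n^{-s}$, $0<s<1$ and $z_n\asymp n^{-s'}$. Comparison with multiples of $n^{s-s'}$ shows that $x_n\asymp n^{s-s'}$.

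Applied to $h_n$, this gives $h_n\asymp n^{-(2b-a)^+}$, and so $g_n\asymp n^{-b}+n^{-(2b-a)^+}$. Applied again, it gives $\sum_{m<n}g_{mn}\asymp n^ag_n$ for $n\ge2$. Directly, $\sum_{m>n}g_{nm}=O(n^ag_n)$. Since $1+n^ag_n\asymp n^\eta$, the claim follows. ∎

## 4 Proof of the goodness of fit results

Let $d=k-1$. The map $x\mapsto((x_i-p_i)/\sqrt{p_i})_i$ sends probability vectors into a hyperplane, which we identify with $\mathbb R^d$. The image $Y$ of a color with law $p$ has mean zero and identity covariance. Let $\bar q\ne0$ be the image of $q$, and let $G$ be standard Gaussian in $\mathbb R^d$.

Let $X$ be the sum of the images of $\xi_1,\dots,\xi_N$, divided by $\sqrt V$. Then $\|X\|^2=\chi^2/\lambda_N$ and
$$X=\mu+\sum_{j\ge1}w_jY_j .\tag{4.1}$$
Here $w_1\ge w_2\ge\cdots$ are the sizes, divided by $\sqrt V$, of the clusters whose root has label $0$. The $Y_j$ are independent copies of $Y$, independent of $(\mu,w_1,w_2,\dots)$. The vector $\mu$ is the contribution of the other clusters, so $\|\mu\|\le Cw_0$, where $w_0=D/\sqrt V$. Write $Q=\sum_{j\ge1}w_j^2$ and $Q_r=\sum_{j\ge1}w_j^r$.

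**Proof of the upper bound in Theorem 1.3.** Let $Q_*=S_2/V-Q$. Then $0\le Q_*\le w_0^2$ and $Q_*\le S_2/V$. The last inequality gives $Q_*^2\le2Q_*+(S_2/V-1)^2$. By Proposition 3.2,
$$E[Q_*+Q_*^2]+E\big[Q_4+\|\mu\|^2+(Q-1)^2\big]+|E[Q]-1|\le C\kappa_N.\tag{4.2}$$
Theorem A.2 gives the result. ∎

**Proof of Theorem 1.2.** Suppose first that the two conditions hold, so that $E[w_0]\to0$. Recoloring the roots with label $*$ according to $p$ changes $X$ by at most $Cw_0$. It produces a centered scheme, to which the upper bound just proved applies. Hence $\chi^2/\lambda_N\to\chi^2(k-1)$.

Conversely, suppose that $\chi^2/\ell_N\to\chi^2(k-1)$. Lines in different clusters are disjoint, so $\mathrm{Var}(D)\le V$. Given the forest, $X$ has mean $w_0\bar q$ and total variance at most $CS_2/V$. Hence $E\|X-E[X]\|^2\le C$. If $E[w_0]\to\infty$ along a subsequence, then $\|X\|^2/\|E[X]\|^2\to1$ in probability, which contradicts the hypothesis. So $E[w_0^2]$ is bounded.

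Enlarge the forest by a new vertex that precedes all the others and is the parent of every root with label $*$. This is again a forest of the kind constructed in Section 2. Its clusters are those with label $0$ and one cluster of size $D+1$. Its mean sum of squares $V^+$ satisfies $V\le V^+=O(V)$.

From any subsequence, extract a further one along which $V^+/V$ converges, $\ell_N/\lambda_N$ converges to some $\ell$, and $(\mu,Q,w_0,w_1,\dots)$ converges in distribution. Tightness of $X$ gives $\ell<\infty$. Apply Proposition 3.3 to the enlarged forest. In the limit, $\sigma^2=Q-\sum_{j\ge1}w_j^2$ is constant and
$$\log E\prod_{j\ge0}\cosh(\theta w_j)=o(\theta^2).\tag{4.3}$$
By Lindeberg's theorem, applied conditionally on $\mu$ and the weights, $X$ converges in distribution to
$$X_\infty=\mu+\sum_{j\ge1}w_jY_j+\sigma G,$$
with $G$ independent of the rest. By hypothesis, $\|X_\infty\|^2$ has the law of $\ell\|G\|^2$.

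Symmetrization gives $Ee^{u\cdot Y}\le\cosh(C\|u\|)$, and clearly $e^{u\cdot\mu}\le2\cosh(C\|u\|w_0)$. So (4.3) yields
$$Ee^{u\cdot X_\infty}\le\exp\big(\sigma^2\|u\|^2/2+o(\|u\|^2)\big).$$
The average of the left side over the sphere $\|u\|=r$ depends only on the law of $\|X_\infty\|$, and therefore equals $e^{\ell r^2/2}$. Thus $\ell\le\sigma^2$. On the other hand,
$$d\,\ell=E\|X_\infty\|^2=E\|\mu\|^2+d\,E\sum_{j\ge1}w_j^2+d\,\sigma^2 .$$
Hence, in the limit, $\mu=0$, $w_1=0$ and $\ell=\sigma^2$.

We return to the subsequence. By Proposition 3.2 for the enlarged forest, $Q+w_0^2$ is bounded in $L^2$. Uniform integrability gives $E[w_0]\bar q=E[\mu]\to0$ and $E[w_1]\to0$. The first limit is the condition on the mean. Together they give $\rho_N\le E[\max\{w_0,w_1\}]\to0$. Finally, $1-E[w_0^2]\le E[Q]\le1$ and $E[w_0^2]\to0$, so $\ell=\sigma^2=1$. ∎

**Proof of the lower bound in Theorem 1.3.** By Jensen's inequality, $E[S_3]\ge\sum_nR_n^2\ge V^2/N$. With (4.2), this gives
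$$E[Q_3]\ge E[S_3]V^{-3/2}-E[Q_*^{3/2}]\ge(\lambda_N/N)^{1/2}-C\kappa_N .$$
So Theorem A.2 gives the bound when $\lambda_N/N$ is below a constant depending on $p$ and $C_0$.

Above that constant, $\Delta(\chi^2/\lambda_N)$ is bounded away from zero. Otherwise there would be a sequence of schemes with $\Delta\to0$. Their lengths would tend to infinity, because $\chi^2$ takes at most $(N+1)^k$ values. Theorem 1.2 would then give $\lambda_N/N\le\rho_N^2\to0$, a contradiction. ∎

**Proof of Theorem 1.1 and Corollary 1.4.** Theorem 1.1(b) and Corollary 1.4 follow from Theorem 1.3, since Lemma 3.4 gives $\kappa_N=O(\lambda_N/N)$ in both cases.

For Theorem 1.1(a), multiply (4.1) by $(\lambda_N/\lambda)^{1/2}=1+O(1/N)$. By (4.2) and Lemma 3.4(a), the hypothesis of Theorem A.2 holds with $\kappa$ a constant multiple of $1/N$. Moreover $E[Q_3]\ge(N-E[D])/(N\lambda)^{3/2}$, which has order $N^{-1/2}$. This gives the upper bound, and the lower bound for $k\ge3$ and large $N$. For the remaining $N$ we have $\Delta>0$, since $\chi^2$ is discrete.

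For $k=2$, the integer $O_1$ satisfies $E[(O_1-Np_1)^2]=O(N)$. So it has an atom of mass at least $cN^{-1/2}$, and the same is true of $\chi^2$. ∎

## A Appendix

We keep the notation $d,Y,Y_j,G$ of Section 4. Set $P_3(u)=E[(u\cdot Y)^3]/6$.

### A.1 A bound for weighted sums and centered balls

**Theorem A.1.** *Let $X=\mu+\sum_jw_jY_j$ be a finite sum, with deterministic $w_j\ge0$, $\sum_jw_j^2=1$ and $\|\mu\|\le2$. Put $\kappa=\sum_jw_j^4+\|\mu\|^2$. Then $\Delta(\|X\|^2)\le C\kappa^{s_k}$. Moreover,*
$$|E\cos(u\cdot X)-e^{-u\cdot u/2}|\le C\kappa\,e^{C\|u\|^2}\qquad(u\in\mathbb C^d).\tag{A.1}$$

We use the following results on lattices. For a lattice $\Lambda\subset\mathbb R^d\times\mathbb R^d$, let $\mathsf a(\Lambda)$ be the maximum of the reciprocal covolume over its sublattices of all ranks, with the value $1$ for rank zero. By the geometry of numbers, $\sum_{x\in\Lambda}e^{-b\|x\|^2}\le C(b,d)\,\mathsf a(\Lambda)$ for $b>0$. Also, $\mathsf a(\Lambda)$ is bounded in terms of $d$ and a lower bound on the length of the shortest non-zero vector.

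Let $2\times2$ matrices act on pairs $(y,v)\in\mathbb R^d\times\mathbb R^d$. Put $\mathsf d_r(y,v)=(y/r,rv)$ and $\mathsf u_\theta(y,v)=(y,v-\theta y)$, and let $\mathsf k_\vartheta$ be the rotation by $\vartheta$. The mean value estimate of Götze and Margulis (proved in [5]; see also [10, Section 8]) states that, for $\nu>2/d$, $r\ge1$ and lattices $\Lambda$ of a given covolume,
$$\int_0^{2\pi}\mathsf a(\mathsf d_r\mathsf k_\vartheta\Lambda)^\nu\,d\vartheta\le C\,\mathsf a(\Lambda)^\nu\,r^{\nu d-2},\tag{A.2}$$
with $C$ independent of $r$ and $\Lambda$.

*Proof of Theorem A.1.* Let $\phi$ and $\varphi$ be the characteristic functions of $Y$ and $X$, and let $\varphi_e(u)=E\cos(u\cdot X)$.

**Step 1: expansion near the origin.** We have $\max_jw_j\le\kappa^{1/4}$ and $\sum_jw_j^3\le\kappa^{1/2}$. For complex $u$ with $\|u\|\le c\kappa^{-1/4}$, Taylor's formula gives
$$\varphi(u)=\exp\big(-u\cdot u/2+iA(u)+O(\kappa\|u\|^4)\big),\qquad A(u)=\mu\cdot u-P_3(u)\sum_jw_j^3 .$$
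The function $A$ is odd. It satisfies $|A|^2\le C\kappa(1+\|u\|^6)$ and $|A|\le C(1+\|u\|)$. Taking even parts, we get
$$|\varphi_e(u)-e^{-u\cdot u/2}|\le C\kappa(1+\|u\|^6)\,|e^{-u\cdot u/2}|\,e^{|\mathrm{Im}A(u)|}.\tag{A.3}$$
For larger $u$ we have $1\le C\kappa\|u\|^4$, and Hoeffding's bound gives $|\varphi(u)|\le e^{C(1+\|u\|^2)}$. This proves (A.1).

From now on we may assume that $\kappa$ is small. Put $M=\kappa^{-1/2}$, and choose $x_0=C\log M$ so that $1-F(x_0)\le\kappa$. By monotonicity, it suffices to compare the two distribution functions on $[0,x_0]$.

**Step 2: comparison with lattices of equal scale.** The differences of the $k$ values of $Y$ generate a lattice $L\subset\mathbb R^d$ of full rank. Let $L^*=\{v:v\cdot L\subset2\pi\mathbb Z\}$. Then $|\phi(u)|\le\exp(-c\,\mathrm{dist}(u,L^*)^2)$.

The set $J=\{j:0<w_j\le2/M\}$ satisfies $\sum_Jw_j^2\ge3/4$. For $j\in J$, choose an integer $n_j\ge1$ such that $M_j=1/(n_jw_j)\in[M/2,M]$. Then $w_j^{-1}L^*\subset M_jL^*$.

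Let $I\subset J$ satisfy $\sum_Iw_j^2\ge1/4$, and put $\pi_j=w_j^2/\sum_Iw_l^2$ for $j\in I$. For a small constant $b>0$,
$$\prod_{j\in I}|\phi(w_ju)|\le\prod_{j\in I}e^{-b\pi_j\mathrm{dist}(u,M_jL^*)^2}\le\prod_{j\in I}\Theta_j(u)^{\pi_j},\qquad\Theta_j(u)=\sum_{v\in L^*}e^{-b\|u-M_jv\|^2}.\tag{A.4}$$
In particular $|\varphi(u)|\le e^{-b\|u\|^2}$ for $\|u\|\le cM$. Together with (A.3), this gives
$$|\varphi_e(u)-e^{-\|u\|^2/2}|\le C\kappa\,e^{-c\|u\|^2}\qquad(u\in\mathbb R^d,\ \|u\|\le cM).\tag{A.5}$$

**Step 3: the case $d\le3$.** For $d=1$ the claim is the classical Berry–Esseen theorem. For $d=2,3$ we follow Esseen [6].

Convolve the indicators of the balls of radii $\sqrt x\pm h$ with a smooth radial probability density supported in the ball of radius $h$. The two resulting functions bracket the indicator of the ball of radius $\sqrt x$, and their Gaussian expectations differ by $O(h)$. Their Fourier transforms are even and bounded by
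$$Cx_0^{(d-1)/4}\|u\|^{-(d+1)/2}(1+h\|u\|)^{-d}.$$
By (A.4), $|\varphi|\le\sum_j\pi_j\Theta_j$. So $\int_{\|u\|\le r}|\varphi|\le C(r/M)^d$ for $r\ge cM$. Using (A.5) on $\|u\|\le cM$ and summing over dyadic shells outside, we get
$$\Delta(\|X\|^2)\le Ch+Cx_0^{(d-1)/4}\big(\kappa+M^{-d}h^{-(d-1)/2}\big).$$
The choice $h=\kappa^{d/(d+1)}$ proves the claim. From now on $d\ge4$.

**Step 4: Weyl differencing.** Split $J$ into $I_1$ and $I_2$, each with $\sum w_j^2\ge1/4$, and define the $\pi_j$ within each part. Let $\tilde X$ be the difference of two independent copies of $\sum_{I_1}w_jY_j$. Put
$$\Xi(t)=\sup_{v\in\mathbb R^d}\big|E\,e^{it\|X\|^2+iv\cdot X}\big| .$$
Condition on the summands outside $I_1$ and apply Cauchy–Schwarz. Then (A.4) and Hölder's inequality give
$$\Xi(t)^2\le E\prod_{j\in I_2}|\phi(2tw_j\tilde X)|\le\prod_{j\in I_2}\big(E\,\Theta_j(2t\tilde X)\big)^{\pi_j}.$$
By Poisson summation,
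$$E\,\Theta_j(2t\tilde X)=CM_j^{-d}\sum_{y\in L}e^{-\|y\|^2/(4bM_j^2)}\prod_{l\in I_1}|\phi(2tw_ly/M_j)|^2 .$$
Apply (A.4) to the last product and Hölder's inequality to the sum over $y$. The inequality between geometric and arithmetic means then yields
$$\Xi(t)\le C\sum_{j\in I_2,\,l\in I_1}\pi_j\pi_l\,\Phi\Big(\frac{2t}{M_jM_l}\Big)^{1/2},\tag{A.6}$$
where, for a small constant $b'>0$,
$$\Phi(\theta)=M^{-d}\sum_{y\in L,\,v\in L^*}\exp\big(-b'\|y\|^2/M^2-b'M^2\|\theta y-v\|^2\big).$$

**Step 5: the integral of $\Phi$.** We follow the scheme of [10]. Let $t_0=M^{4/5}$ if $d\ge5$, and $t_0=M^{s_5}$ if $d=4$. In both cases $t_0^{-d/2}\le\kappa^{s_k}$. We claim that
$$\int_{t_0/M^2}^1\Phi(\theta)^{1/2}\frac{d\theta}\theta\le C\kappa^{s_k}.\tag{A.7}$$

For $\theta\le1/M$ we have $\|y\|^2/M^2+M^2\|\theta y-v\|^2\ge\|v\|^2/2$. So each term of $\Phi$ is at most $\exp(-b'\|v\|^2/4-b'M^2\|\theta y-v\|^2/2)$. Summing first over $y$ gives $\Phi(\theta)\le C(M^2\theta)^{-d}$. This range therefore contributes at most $Ct_0^{-d/2}$.

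For $\theta\in[1/(n+1),1/n]$ with $1\le n\le M$, write $\theta=1/n-s/n^2$ with $s\in[0,1]$. Then
$$\Phi(\theta)\le CM^{-d}\,\mathsf a\big(\mathsf d_M\mathsf u_\theta(L\times L^*)\big)=CM^{-d}\,\mathsf a(\mathsf d_{M/n}\mathsf u_{-s}\Lambda_n),$$
where
$$\Lambda_n=\mathsf d_n\mathsf u_{1/n}(L\times L^*)=\{(y/n,\,nv-y):y\in L,\ v\in L^*\}.$$
We have $\|y/n\|+\|nv-y\|\ge\|v\|$, and for $v=0$ the second component is $-y$. So the non-zero vectors of $\Lambda_n$ have length at least $c$, and $\mathsf a(\Lambda_n)\le C$. The covolume of $\Lambda_n$ does not depend on $n$.

Write $\mathsf u_{-s}=\mathsf t\,\mathsf k_{\arctan s}$ with $\mathsf t$ upper triangular. For $r\ge1$, the matrix $\mathsf d_r\mathsf t\,\mathsf d_r^{-1}$ and its inverse are uniformly bounded. Hence $\mathsf a(\mathsf d_r\mathsf u_{-s}\Lambda_n)\le C\mathsf a(\mathsf d_r\mathsf k_{\arctan s}\Lambda_n)$.

Apply (A.2) with $\nu=1/(2s_k)$, which satisfies $\nu\ge1/2$ and $\nu>2/d$. By Hölder's inequality, the $n$-th interval contributes at most
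$$Cn^{-1}M^{-d/2}(M/n)^{d/2-2s_k}=C\kappa^{s_k}\,n^{-1-d/2+2s_k}.$$
This is summable in $n$, and (A.7) follows.

**Step 6: conclusion.** Let $f(z)=Ee^{-z\|X\|^2}$ and $f_0(z)=(1+2z)^{-d/2}$. For complex $z$ near zero, $f(z)=E\varphi_e(\sqrt{2z}\,G)$. By (A.1) and Cauchy's estimate, $f-f_0$ and its derivative are $O(\kappa)$ on a fixed disc around zero.

Put $\tau=1/x_0$ and $z=\tau-it$. For $c\le|t|\le t_0$ we use
$$f(z)-f_0(z)=(4\pi z)^{-d/2}\int\big(\varphi_e(u)-e^{-\|u\|^2/2}\big)e^{-\|u\|^2/(4z)}\,du .$$
The region $\|u\|\le cM$ contributes $O(\kappa)$ to the integral, by (A.5). Since $\mathrm{Re}(1/z)\ge c/(t_0^2\log M)$, the rest is smaller than any power of $1/M$. So $|f(z)-f_0(z)|\le C\kappa|t|^{-d/2}$ in this range.

For $t_0\le|t|\le M^2/8$, the identity $e^{-\tau\|x\|^2}=Ee^{i\sqrt{2\tau}G\cdot x}$ gives $|f(z)|\le\Xi(|t|)$. Also $|f_0(z)|\le|t|^{-d/2}$.

Now tilt the laws of $\|X\|^2$ and $\|G\|^2$ by $e^{-\tau y}$ and normalize them. Their characteristic functions are $f(\tau-it)/f(\tau)$ and $f_0(\tau-it)/f_0(\tau)$, and the second law has a bounded density. The estimates above, with (A.6) and (A.7), give
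$$\int_{|t|\le M^2/8}\Big|\frac{f(\tau-it)}{f(\tau)}-\frac{f_0(\tau-it)}{f_0(\tau)}\Big|\frac{dt}{|t|}\le C\kappa^{s_k}.$$
By Esseen's smoothing inequality, the tilted distribution functions differ by at most $C\kappa^{s_k}$. On $[0,x_0]$ we have $e^{\tau y}\le e$, so an integration by parts removes the tilt at the cost of a constant factor. ∎

### A.2 Random weights

**Theorem A.2.** *Let $X=\mu+\sum_jw_jY_j$ be a finite sum, where $(\mu,w_1,w_2,\dots)$ is random and independent of the $Y_j$, and $w_j\ge0$. Let $Q=\sum_jw_j^2$ and $Q_r=\sum_jw_j^r$. Suppose that*
$$E\big[Q_4+\|\mu\|^2+(Q-1)^2\big]+|E[Q]-1|\le\kappa .$$
*Then $\Delta(\|X\|^2)\le C\kappa^{s_k}$. If moreover $k\ge3$ and $E[Q_3]^2\ge a\kappa$ with $a>0$, there is $c(a,p)>0$ such that $\Delta(\|X\|^2)\ge c(a,p)\kappa$ whenever $\kappa\le c(a,p)$.*

*Proof.* We may assume that $\kappa$ is small. The event $\mathcal G=\{|Q-1|\le1/2,\ \|\mu\|\le1\}$ has probability at least $1-5\kappa$. Write $\bar E$ for expectation given $\mathcal G$. Using $Q_3^2\le QQ_4$ and Cauchy–Schwarz, we find
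$$\bar E\big[Q_4+\|\mu\|^2+(Q-1)^2\big]+|\bar E[Q]-1|+|\bar E[Q_3]-E[Q_3]|\le C\kappa .$$

*Upper bound.* On $\mathcal G$, condition on $\mu$ and the weights, and apply Theorem A.1 to $X/\sqrt Q$. The conditional distribution function of $\|X\|^2$ is
$$F(x/Q)+O\big((Q_4+\|\mu\|^2)^{s_k}\big).$$
Uniformly in $x$, we have $F(x/Q)=F(x)-(Q-1)xF'(x)+O((Q-1)^2)$. Taking expectations and using Jensen's inequality proves the upper bound. The same argument, applied to (A.1), gives
$$|\bar E\cos(u\cdot X)-e^{-u\cdot u/2}|\le C\kappa\,e^{C\|u\|^2}\qquad(u\in\mathbb C^d).\tag{A.8}$$

*Lower bound.* For $r\ge1$, let $\Psi(\|x\|^2)$ be the average of $e^{u\cdot x}$ over the sphere $\|u\|=r$. For all real $u$,
$$\log Ee^{u\cdot Y}\ge\|u\|^2/2+P_3(u)-C\|u\|^4 .$$
Near zero this is Taylor's formula, and for large $u$ the right side is negative. By Jensen's inequality, for $\|u\|=r$,
$$\bar Ee^{u\cdot X}\ge\exp\big(r^2/2+\bar A(u)-Cr^4\kappa\big),\qquad\bar A(u)=u\cdot\bar E[\mu]+P_3(u)\bar E[Q_3].$$
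The function $\bar A$ is odd. The cubic $P_3$ is not identically zero, because some $p_i<1/2$ when $k\ge3$. Averaging over the sphere and using $\cosh x\ge1+x^2/2$, we get
$$\bar E\,\Psi(\|X\|^2)\ge e^{r^2/2}\,e^{-Cr^4\kappa}\big(1+c\,a\,r^6\kappa-Cr^2\kappa\big).$$
Fix $r$, depending on $a$ and $p$, so large that for small $\kappa$ the right side is at least $e^{r^2/2}(1+20\kappa)$. Note that $E\Psi(\|G\|^2)=e^{r^2/2}$.

Put $\Psi_z(y)=\Psi(y)e^{-zy}$ and $\mathcal D(z)=\bar E\Psi_z(\|X\|^2)-E\Psi_z(\|G\|^2)$. The value $\Psi_z(\|x\|^2)$ is the average of $\cos((\sqrt{2z}\,G'-iu)\cdot x)$ over $\|u\|=r$ and an independent standard Gaussian $G'$. By (A.8), $\mathcal D$ is therefore analytic and bounded by $C(r)\kappa$ on a fixed disc around zero. Since $\mathcal D(0)\ge20\kappa e^{r^2/2}$, Cauchy's estimate gives $\mathcal D(\tau)\ge10\kappa e^{r^2/2}$ for some $\tau>0$ depending only on $r$ and $p$.

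The function $\Psi_\tau$ is non-negative, and $E\Psi_\tau(\|G\|^2)\le e^{r^2/2}$. Hence, for small $\kappa$,
$$E\Psi_\tau(\|X\|^2)\ge(1-5\kappa)\,\bar E\Psi_\tau(\|X\|^2)\ge E\Psi_\tau(\|G\|^2)+\kappa .$$
Since $\Psi_\tau$ has finite total variation on $[0,\infty)$, an integration by parts gives $\Delta(\|X\|^2)\ge c(a,p)\kappa$. ∎
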